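# The $L_p$ Christoffel–Minkowski flow without symmetry: sharp conditions for convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivaki proved that the normalized flow with speed $\varphi h^{2-p}\sigma_k$ converges if $p\ge k+1$ and $\varphi^{1/(p+k-1)}$ is strictly spherically convex. We prove convergence for all $p\ge2$ under weak spherical convexity, with no symmetry assumption, and we show that both hypotheses are sharp. The same holds for all $p>1$ with suitable powers of $\sigma_k$. To identify the limit, we solve the $L_p$ Christoffel–Minkowski problem for $1<p<k+1$ under the same convexity condition, without the evenness assumption of Guan and Xia. The origin may then lie on the boundary of the solution.

## 1. Introduction

Fix $1\le k\le n-1$. For a function $u$ on $(\mathbb S^n,g)$ put $r[u]=\nabla^2u+ug$. Let $\sigma_k$ be the $k$th elementary symmetric function, normalized by $\sigma_k(1,\dots,1)=1$. Let $\mathcal H$ be the set of smooth $u>0$ with $r[u]>0$. These are the support functions of smooth, positively curved, closed hypersurfaces enclosing the origin.

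Let $\varphi\in C^\infty(\mathbb S^n)$ be positive, let $p\ne1-k$, and put
$$\psi=\varphi^{1/(p+k-1)},\qquad d\mu=\varphi^{-1}dx .$$
For $\beta>0$ we consider the flow
$$\partial_th=h\,\big(\varphi h^{1-p}\sigma_k(r[h])\big)^\beta ,\qquad h(\cdot,0)=h_0\in\mathcal H. \tag{1}$$
The case $\beta=1$ is the flow of Ivaki [I]. There is a unique maximal solution in $\mathcal H$, defined on an interval $[0,T)$. We call it *complete* if $\max h(\cdot,t)\to\infty$ as $t\to T$. Up to a constant factor, the normalization used in [I] is
$$\tilde h=h/R,\qquad R(t)=\Big(\int h^p\,d\mu\Big)^{1/p}.$$

Let $S_k(K,\cdot)$ be the $k$th area measure of a compact convex set $K$, so that $dS_k=\sigma_k(r[h_K])\,dx$ in the smooth case. For $p>1$, the normalized $L_p$ Christoffel–Minkowski problem asks for $K$ and $c_K>0$ such that
$$dS_k(K,\cdot)=c_K\,h_K^{p-1}\,d\mu,\qquad 0\in K,\qquad \int h_K^p\,d\mu=1. \tag{2}$$
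If $p\ne k+1$, a dilate of $K$ solves the equation with constant $1$. We allow $0\in\partial K$, as is standard and necessary for $k=n$ [CW, HLYZ].

### Previous results

For the elliptic problem, assume $r[\psi]\ge0$.

* Hu, Ma and Shen [HMS], extending Guan and Ma [GM], proved that (2) has a solution with $h_K\in\mathcal H$ if $p\ge k+1$.
* Guan and Xia [GX] proved the same for $1<p<k+1$ and **even** $\varphi$. For general $\varphi$ and $p\ge(k+1)/2$ they obtained $C^{1,1}$ solutions in the closed Gårding cone, with no assertion of convexity. For $p$ close to $1$ they gave a non-even example with $r[\psi]\ge0$ whose solution vanishes at a point.

For nonconstant $\varphi$, the convergence theorems for (1) that I know all assume $r[\psi]>0$.

* Ivaki [I, Theorem 1.1] treats $\beta=1$, $p\ge k+1$.
* Sheng and Yi [SY] treat $\beta>1/k$, $p\ge k+1$.
* Zhang [Z] treats $1<p<k+1$, $\beta=1/(p-1)$, with **both $\varphi$ and $h_0$ even**. It is noted in [Z] that the method also covers $\beta=1$, $p>2$ under evenness.

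For $\varphi\equiv1$, see Gerhardt [Ge] and [I, Theorem 1.3].

### New results

**Theorem 1.** *Let $p>1$, $\beta\ge1/(p-1)$ and $r[\psi]\ge0$. Then (2) has a unique solution $K$. For every $h_0\in\mathcal H$ the solution of (1) is complete, and*
$$\tilde h\to h_K\quad\text{in } C^1(\mathbb S^n)\text{ and in } C^\infty_{\rm loc}(\{h_K>0\}).$$
*Moreover $h_K\in\mathcal H$, so that the convergence is in $C^\infty(\mathbb S^n)$, in each of the following cases:*

1. *$p\ge k+1$;*
2. *$\varphi$ is even or, more generally, invariant under a subgroup of $O(n+1)$ with no nonzero fixed vector. No symmetry of $h_0$ is required.*

**Theorem 2.** *Let $1<p<k+1$ and $r[\psi]\ge0$. Then (2) has a unique solution $K$. It has interior points, and $h_K\in C^{1,\theta}(\mathbb S^n)$ for $0<\theta<\frac{p-1}{p+k-1}$. On $\{h_K>0\}$ the function $h_K$ is smooth, and*
$$0<r[h_K]\le \frac{C}{h_K}\,g .$$

**Theorem 3 (sharpness).**

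*(a) Let $p\in\mathbb R\setminus\{1-k\}$ and $\beta>0$. Suppose that $\beta(p-1)<1$, or that $r[\psi]$ has a negative eigenvalue somewhere. Then for some $h_0\in\mathcal H$ the solution of (1) stays bounded, while a principal curvature blows up in finite time.*

*(b) For every $p\in(1,k+1)$ there is $\psi$ with $r[\psi]>0$ for which $h_K$ vanishes on an open set. Thus $K$ has a vertex at the origin.*

In particular, for $p\neq1-k$, **Ivaki's flow is complete for all initial data if and only if $p\ge2$ and $r[\psi]\ge0$, and in that case the normalized flow always converges.** This includes the semidefinite case proposed at the end of [I]. The two questions posed there are discussed in Remark 9.

## 2. Preliminaries

### 2.1. Pointwise formulas

Let $u\in\mathcal H$, and let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $r=r[u]$. We compute in an orthonormal eigenbasis. Write $f^i,f^{ij}$ for the derivatives of the concave function $f(\lambda)=\log\sigma_k(\lambda)$. Put $\mathcal T=\sum f^i$, and $d_{ij}=\partial_i\partial_j\sigma_k/\sigma_k$ for $i\ne j$. We use the standard facts
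$$f^i>0,\qquad \sum f^i\lambda_i=k,\qquad \tfrac kn\le f^n\lambda_n\le1,\qquad \mathcal T\ge k\sigma_k^{-1/k}, \tag{3}$$
$$0\le d_{ij}\le f^i/\lambda_j,\qquad f^i-f^j=(\lambda_j-\lambda_i)d_{ij}. \tag{4}$$

The function $f(e^{y_1},\dots,e^{y_n})$ is the logarithm of a sum of exponentials, so it is convex. Thus $\sum f^{ij}z_iz_j+\sum f^iz_i^2/\lambda_i\ge0$. By Cauchy–Schwarz it follows that
$$\sum f^{ij}z_iz_j+2\sum \frac{f^iz_i^2}{\lambda_i}\ge\frac1k\Big(\sum f^iz_i\Big)^2 . \tag{5}$$

Set
$$F=\log\sigma_k(r),\quad G=\sigma_k(r)^{-1/k},\quad Lv=\sum f^iv_{ii},\quad \rho^2=u^2+|\nabla u|^2,\quad w=\rho^2/2 .$$
Convexity gives $\rho\le\max u$. The tensor $r_{ijl}=\nabla_lr_{ij}$ is totally symmetric, and $r_{ii,ll}=r_{ll,ii}+\lambda_i-\lambda_l$. Hence
$$Lu=k-u\mathcal T,\qquad w_i=\lambda_iu_i,\qquad Lw=\langle\nabla F,\nabla u\rangle+\sum f^i\lambda_i^2-ku, \tag{6}$$
$$F_{ll}=\sum_i f^ir_{ll,ii}+k-\lambda_l\mathcal T+\sum_{i,j} f^{ij}r_{iil}r_{jjl}-2\sum_{i<j}d_{ij}r_{ijl}^2 . \tag{7}$$

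Suppose a smooth function $\xi$ touches $\lambda_1$ from below at a point, and let $J=\{j:\lambda_j\neq\lambda_1\}$ there. The calculation of [BCD, Lemma 5] gives, at that point,
$$r_{ijl}=\xi_l\delta_{ij}\quad(i,j\notin J),\qquad \xi_{ii}\le r_{11,ii}-2\sum_{j\in J}\frac{r_{1ji}^2}{\lambda_j-\lambda_1}. \tag{8}$$
By total symmetry, $\xi_j=r_{jj1}=0$ for $j\notin J$, $j\ne1$. Applying this to $-r$ gives the corresponding statements for a function touching $\lambda_n$ from above.

**Lemma 4.** *At a point where $\xi$ touches $\lambda_1$ from below,*
$$L\xi\le\lambda_1\mathcal T-k\frac{r[G]_{11}}G+\min\Big\{\frac{2f^1\xi_1^2}{\lambda_1},\,C|\xi_1|\Big\},$$
*where $C$ depends only on $n,k$ and upper bounds for $|r|$, $|\nabla r|$, $1/\sigma_k$ at the point.*

*Proof.* Insert (8) into (7) with $l=1$, and put $z_i=r_{ii1}$. For $i<j$, the term $2d_{ij}r_{ij1}^2$ vanishes if $j\notin J$. If $j\in J$, it is at most $2f^ir_{1ji}^2/(\lambda_j-\lambda_1)$ by (4). Keeping also the terms of (8) with $i=j$, we obtain
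$$F_{11}\ge L\xi+k-\lambda_1\mathcal T+Z,\qquad Z=\sum f^{ij}z_iz_j+2\sum_{j\ge2}\frac{f^jz_j^2}{\lambda_j}.$$
Here $z_1=\xi_1$ and $\sum f^iz_i=F_1$. Applying (5) to $z$ gives $Z\ge F_1^2/k-2f^1\xi_1^2/\lambda_1$. Applying it to $(0,z_2,\dots,z_n)$ gives $Z\ge F_1^2/k-C|\xi_1|$. Finally, $k\,r[G]_{11}/G=k-F_{11}+F_1^2/k$. ∎

We need one more identity. If $v=\prod v_j^{\theta_j}$ with $v_j>0$ and $\sum\theta_j=1$, and if $a_j=\nabla_1\log v_j$, then
$$\frac{r[v]_{11}}v=\sum\theta_j\frac{r[v_j]_{11}}{v_j}+\Big[\Big(\sum\theta_ja_j\Big)^2-\sum\theta_ja_j^2\Big]. \tag{9}$$
The bracket is unchanged when the same number is added to every $a_j$. It is nonpositive if all $\theta_j\ge0$.

### 2.2. Convex geometry

We refer to [Sc] for the following facts. Area measures are weakly continuous under Hausdorff convergence. Put $W(K)=\int h_K\,dS_k(K,\cdot)$. The Alexandrov–Fenchel inequality implies
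$$\Big(\int h_{K'}\,dS_k(K,\cdot)\Big)^{k+1}\ge W(K)^k\,W(K') \tag{10}$$
for all compact convex sets $K,K'$. If $0\in K$ and $h_K$ attains its maximum $M$ at $x_0$, then $Mx_0\in K$. Consequently
$$h_K\ge M\langle\cdot,x_0\rangle_+,\qquad M\le C\|h_K\|_{L^p(dx)} . \tag{11}$$

**Lemma 5.** *Let $p>1$, and let $K$ solve (2) for an arbitrary positive smooth $\varphi$.*

*(i) If $0\in K'$ and $\int h_{K'}^p\,d\mu=1$, then $W(K')\le W(K)=c_K$, with equality only for $K'=K$. In particular, (2) has at most one solution.*

*(ii) $K$ has interior points.*

*(iii) If $\varphi$ is invariant under a subgroup of $O(n+1)$ with no nonzero fixed vector, then $h_K>0$.*

*Proof.* (i) We follow Lutwak [L]. By (10) and Hölder's inequality,
$$W(K)^{\frac k{k+1}}W(K')^{\frac1{k+1}}\le c_K\int h_{K'}h_K^{p-1}d\mu\le c_K=W(K).$$
Equality in Hölder's inequality forces $h_{K'}=h_K$.

(ii) Suppose $K\subset e^\perp$ for a unit vector $e$. For a polytope $P$, the measure $S_k(P,\omega)$ is a fixed multiple of
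$$\sum_{A}\operatorname{vol}_k(A)\operatorname{vol}_{n-k}(N(P,A)\cap\omega),$$
where $A$ runs over the $k$-faces and $N(P,A)$ is the normal cone. If $P\subset e^\perp$, each such cone is the sum of $\mathbb Re$ and an $(n-k)$-dimensional cone in $e^\perp$. So the closed cap $\bar B_\delta(e)$ satisfies
$$S_k(P,\bar B_\delta(e))\ge c(n,k)\,\delta^{n-k}S_k(P,\mathbb S^n),\qquad 0<\delta<1.$$
By approximation the same holds for $K$. But (2) gives $S_k(K,\bar B_\delta(e))\le C\delta^n$ and $S_k(K,\mathbb S^n)>0$. This is a contradiction for small $\delta$.

(iii) By (i), $K$ is invariant under the group, so its centroid is the origin. By (ii), the centroid is an interior point. ∎

## 3. Proof of Theorem 2

Let $b=k+1-p\in(0,k)$. For small $\varepsilon>0$ we solve
$$\sigma_k(r[u])=\psi^{-k}\phi_\varepsilon(s),\qquad s=\frac u\psi,\qquad \phi_\varepsilon(s)=\frac{s^k}{(s+\varepsilon)^{b}} . \tag{12}$$
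For $\varepsilon=0$ the right side is $u^{p-1}/\varphi$. This regularization keeps $u$ positive and is compatible with the condition $r[\psi]\ge0$. Put
$$m=\frac{s\phi_\varepsilon'}{\phi_\varepsilon}=k-\frac{bs}{s+\varepsilon}\in(p-1,k).$$
Then $|s\,m'(s)|\le b$, and
$$\nabla F=m\frac{\nabla u}u-(m+k)\frac{\nabla\psi}\psi. \tag{13}$$

In Steps 1–4, $u\in\mathcal H$ solves (12). Constants do not depend on $\varepsilon$ unless indicated. They are uniform when $\psi$ is replaced by $\psi_t=1-t+t\psi$, $0\le t\le1$.

**Step 1: $c\le M:=\max u\le C$.** At a maximum point of $u$ we have $\sigma_k\le M^k$. Hence $(M/\psi+\varepsilon)^b\ge\psi^{-2k}$ there, and so $M\ge c$ for all sufficiently small $\varepsilon$.

By (11), $u\ge M/2$ on a cap of fixed size. Therefore $\int u\sigma_k\,dx\ge cM^p$. Also $\int\sigma_k\,dx\le CM^{p-1}$. Taking the unit ball for $K'$ in (10) gives $M^{pk}\le CM^{(p-1)(k+1)}$, that is, $M^b\le C$.

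**Step 2: gradient estimates.** We claim that
$$\rho\le C_a u^a\quad\text{for }0<a<\tfrac{p-1}k,\qquad\text{and}\qquad u\ge c_\varepsilon>0 . \tag{14}$$
Estimates of this type appear in [HMS, GX, Gu].

Let $0<a\le1$ and $A=\max\rho^2/u^{2a}$. At a maximum point, $w-\frac A2u^{2a}$ attains its maximum value zero. Put $\Lambda=a\rho^2/u$. At this point $(\lambda_i-\Lambda)u_i=0$ for all $i$, and (6) gives
$$0\ge\langle\nabla F,\nabla u\rangle-ku-\Lambda(k-u\mathcal T)+\Big[\sum f^i\lambda_i^2-(2a-1)\frac\Lambda u\sum f^iu_i^2\Big].$$
The bracket is nonnegative. Indeed, $u_i\ne0$ implies $\lambda_i=\Lambda$, and $(2a-1)u_i^2/u\le\Lambda$. Using (13) and multiplying by $u/\rho^2$, we get
$$m-ka+au\mathcal T\le Cu/\rho . \tag{15}$$

If $ka<p-1$, then (15) gives $\rho\le C_au$ at the maximum point. This proves the first claim.

Now take $a=1$. We have $k-m\le C_\varepsilon u\le C_\varepsilon u/\rho$. Also $\sigma_k\le C_\varepsilon u^k$, so $u\mathcal T\ge c_\varepsilon$ by (3). Hence (15) gives $\max\rho/u\le C_\varepsilon$. This bounds $|\nabla\log u|$, and Step 1 gives the second claim.

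**Step 3: a weighted curvature estimate.** We claim that
$$u\lambda_n\le C. \tag{16}$$
Consider a maximum point of $u\lambda_ne^{\delta w}$, where $\delta>0$ will be fixed below. There a function $\xi=e^\ell$, with $\ell=\text{const}-\log u-\delta w$, touches $\lambda_n$ from above.

Use (7) with $l=n$, the concavity of $f$, and the version of (8) for $\lambda_n$. Of the third-order terms keep only those containing $r_{nnj}=\xi_j$ with $j<n$. If $\lambda_j=\lambda_n$, then $\xi_j=0$. Otherwise, by (4), the coefficient of $2\xi_j^2$ is
$$d_{jn}+\frac{f^n}{\lambda_n-\lambda_j}=\frac{f^j}{\lambda_n-\lambda_j}\ge\frac{f^j}{\lambda_n}.$$
Thus $L\xi\ge F_{nn}-k+\lambda_n\mathcal T+\frac2{\lambda_n}\sum_{j<n}f^j\xi_j^2$. Equivalently,
$$L\ell\ge\frac{F_{nn}-k}{\lambda_n}+\mathcal T+\sum_{j<n}f^j\ell_j^2-f^n\ell_n^2 .$$
On the other hand, (6) gives
$$\ell_i=-\Big(\frac1u+\delta\lambda_i\Big)u_i,\qquad L\ell=-\frac ku+\mathcal T+\sum f^i\frac{u_i^2}{u^2}-\delta Lw .$$
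The terms $\mathcal T$ cancel, and $\ell_j^2\ge u_j^2/u^2$. Therefore
$$\delta Lw\le\frac{k-F_{nn}}{\lambda_n}+f^nu_n^2\Big(\frac3{u^2}+2\delta^2\lambda_n^2\Big).$$

By (3), (6) and (13),
$$Lw\ge\frac kn\lambda_n-\frac Cu,\qquad |F_{nn}|\le C\Big(\frac{\lambda_n}u+\frac1{u^2}\Big),\qquad f^nu_n^2\le \frac{M^2}{\lambda_n}.$$
Inserting these bounds and multiplying by $u$ yields
$$\delta\Big(\frac kn-2\delta M^2\Big)u\lambda_n\le C\Big(1+\frac1{u\lambda_n}\Big).$$
By Step 1, a fixed small $\delta$ now gives (16).

**Step 4: the smallest eigenvalue.** We use the viscosity approach to constant rank theorems of [BIS]. By (12), $G=\psi\chi(s)$ with $\chi(s)=s^{-1}(s+\varepsilon)^{b/k}$. This function satisfies
$$-1\le \frac{s\chi'}\chi\le0,\qquad (\log\chi)''=\frac1{s^2}-\frac{b}{k(s+\varepsilon)^2}>0 .$$
In particular $\chi''>0$. Direct differentiation gives
$$r[G]_{11}=(\chi-s\chi')\,r[\psi]_{11}+\chi'\lambda_1+\psi\chi''s_1^2\ \ge\ G\Big(\frac{r[\psi]_{11}}\psi-\frac{\lambda_1}u\Big).$$
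By Lemma 4, every $\xi$ touching $\lambda_1$ from below satisfies, at the contact point,
$$L\xi\le C(\xi+|\nabla\xi|). \tag{17}$$
Here $C$ depends only on local upper bounds for $|r|$, $|\nabla r|$, $1/\sigma_k$ and $1/u$.

Thus $\lambda_1$ is a viscosity supersolution of (17). This property passes to locally smooth limits of solutions, provided the limit has $u>0$ and $\sigma_k>0$. Such a limit has $r\ge0$ with at least $k$ positive eigenvalues, so $L$ is still locally uniformly elliptic. The strong maximum principle, whose barrier proof applies to viscosity supersolutions, gives:

$(*)$ *On a connected open set, such a limit has either $\lambda_1>0$ everywhere or $\lambda_1\equiv0$.*

**Step 5: solving (12).** Fix a small $\varepsilon$. Let $I$ be the set of $t\in[0,1]$ for which (12), with $\psi_t$ in place of $\psi$, has a solution in $\mathcal H$. Note that $r[\psi_t]\ge0$. The constant function $1-\varepsilon$ shows that $0\in I$.

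*$I$ is closed.* By Steps 1–3, $u$ is bounded between positive constants, and $r[u]$ lies in a compact subset of $\{r\ge0,\ \sigma_k>0\}$. The equation for $\log\sigma_k$ is therefore uniformly elliptic and concave. The Evans–Krylov and Schauder estimates bound all derivatives of $u$. A limit of solutions has $r[u]\ge ug>0$ at its minimum point, so it lies in $\mathcal H$ by $(*)$.

*$I$ is open.* The linearized operator $v\mapsto Lv+\mathcal Tv-mv/u$ has index zero, so it suffices to show that it is injective. Consider the symmetric bilinear form
$$B(v,v')=\int v\,(Lv'+\mathcal Tv')\,\sigma_k\,dx .$$
On support functions it is a positive multiple of a mixed volume, and the Alexandrov–Fenchel inequality gives
$$B(u,v)^2\ge B(u,u)B(v,v).$$
This inequality is invariant under $v\mapsto v+Cu$, so it holds for every smooth $v$.

Let $B'(v,v')=B(v,v')-\int m\sigma_kvv'/u\,dx$. If $v\ne0$ lies in the kernel, then $B'(v,\cdot)=0$. Also $B'(u,u)=\int(k-m)u\sigma_k\,dx>0$. So $u$ and $v$ span a plane on which $B'\ge0$. Then $B$ is positive definite on this plane, contradicting the displayed inequality.

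Hence $1\in I$, and (12) has a solution $u_\varepsilon\in\mathcal H$.

**Step 6: the limit $\varepsilon\to0$.** By Step 1, a subsequence of $u_\varepsilon$ converges uniformly to the support function $u\not\equiv0$ of a set $K_0\ni0$. We have $\phi_\varepsilon(s)\to s^{p-1}$ uniformly on bounded subsets of $[0,\infty)$. Hence $dS_k(K_0,\cdot)=u^{p-1}d\mu$, and a dilate $K$ of $K_0$ solves (2). By Lemma 5 it is unique and has interior points.

Let $\Omega=\{u>0\}$. By (16) and interior estimates, the convergence is locally smooth on $\Omega$, and $0\le r[u]\le Cg/u$ there.

The set $\Omega$ is the union of the open hemispheres $\{\langle\cdot,z\rangle>0\}$, $z\in K_0\setminus\{0\}$. It is connected, because $K_0$ is not contained in a line. Moreover
$$0<(n+1)\operatorname{vol}(K_0)=\int u\,dS_n(K_0,\cdot)=\int_\Omega u\det r[u]\,dx .$$
So $(*)$ gives $r[u]>0$ throughout $\Omega$.

Finally, let $X=\nabla u_\varepsilon+u_\varepsilon x\in\mathbb R^{n+1}$, so that $|X|=\rho$. By (14) and (16),
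$$|\nabla X|\le C/u_\varepsilon\le C_a|X|^{-1/a}.$$
Thus $|X|^{1/a}X$ is uniformly Lipschitz, and $X$ is uniformly Hölder with exponent $a/(1+a)$. Since any $a<(p-1)/k$ is allowed, this gives the stated $C^{1,\theta}$ regularity. ∎

## 4. Completeness of the flow

We apply the notation of §2.1 to $u=h(\cdot,t)$. Put
$$\alpha=1-\beta(p-1),\qquad\kappa=\beta(p+k-1)=1-\alpha+k\beta,\qquad Q=(\varphi h^{1-p}\sigma_k)^\beta .$$
The speed is
$$\Phi=hQ=\psi^\kappa h^\alpha G^{-k\beta}, \tag{18}$$
and the three exponents sum to $1$.

**Proposition 6.** *If a solution of (1) is not complete, then $T<\infty$ and $\inf_{\mathbb S^n\times[0,T)}\lambda_1=0$. If $\beta(p-1)\ge1$ and $r[\psi]\ge0$, every solution is complete.*

*Proof.* The test functions below are those of [I]. Suppose the solution is not complete. Since $h$ increases with $t$, we have $c\le h\le C$ and $|\nabla h|\le C$.

*Bounds for $Q$.* Define
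$$\mathcal Pv=\frac{v_t}{\beta Q}-hLv-2\sum f^ih_iv_i .$$
Differentiating $Q$ and using $\partial_tr=r[hQ]$ gives
$$\mathcal PQ=(k+1-p)Q. \tag{19}$$
The maximum principle gives $Q\ge c/(1+t)$. Since $\partial_t\log h=Q$ and $h$ is bounded, we get $T<\infty$, and hence $Q\ge c$.

Next, $w_t=h\Phi+\langle\nabla h,\nabla\Phi\rangle$. By (6), the terms containing $\nabla F$ cancel in $\mathcal Pw$, and
$$\mathcal Pw\le C-h\sum f^i\lambda_i^2\le C-c\lambda_n .$$
Let $A=1+\sup w$. Suppose $Q/(A-w)$ attains its maximum $N$ over $\mathbb S^n\times[0,t']$ at a positive time. At that point
$$0\le\mathcal P\big(Q-N(A-w)\big)\le N(C-c\lambda_n).$$
So $\lambda_n\le C$ there, and hence $N\le C$. Thus $c\le Q\le C$ and $c\le\sigma_k\le C$ on $[0,T)$.

*Continuation.* Suppose that $\inf\lambda_1>0$. Since $\sigma_k\ge c\lambda_1^{k-1}\lambda_n$, the eigenvalue $\lambda_n$ is bounded, and (19) is uniformly parabolic. The Krylov–Safonov estimate gives a uniform Hölder bound for $Q$.

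On each time slice, $h$ then solves the concave, uniformly elliptic equation
$$\sigma_k^{1/k}(r[h])=(Q^{1/\beta}h^{p-1}/\varphi)^{1/k}$$
with uniformly Hölder right side. So $\nabla^2h$ is uniformly Hölder in space [CC, Chapters 6 and 8]. Since $h$ is Lipschitz in time, interpolation makes $\nabla^2h$ Hölder in time as well. Schauder estimates now extend the solution in $\mathcal H$ beyond $T$. This contradiction proves the first assertion.

*A lower bound for $\lambda_1$.* Now assume $\alpha\le0$ and $r[\psi]\ge0$. At a spatial minimum of $h\lambda_1$, the function $\xi=\min(h\lambda_1)/h$ touches $\lambda_1$ from below. By (6),
$$L\xi=\frac2{\lambda_1}\sum f^i\xi_i^2+\lambda_1\mathcal T-\frac{k\lambda_1}h .$$
Lemma 4 therefore gives $r[G]_{11}/G\le\lambda_1/h$.

By (18), $\psi=(\Phi\, h^{-\alpha}G^{k\beta})^{1/\kappa}$ is a geometric mean with nonnegative weights. So (9) gives
$$0\le\kappa\frac{r[\psi]_{11}}\psi\le\frac{r[\Phi]_{11}}\Phi+(k\beta-\alpha)\frac{\lambda_1}h .$$
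At the minimum point it follows that
$$\partial_t(hr_{11})=\Phi\lambda_1+h\,r[\Phi]_{11}\ge(2-\kappa)Q\,h\lambda_1\ge-Ch\lambda_1 .$$
This holds at every minimizer of $h\,r(e,e)$ on the unit tangent bundle. Hence $\min h\lambda_1\ge ce^{-Ct}$. Since $T<\infty$, this contradicts the first assertion. ∎

## 5. Convergence

By Theorem 3(b), $\tilde h$ need not have a positive lower bound, and the normalized flow can degenerate. We therefore first prove uniform convergence by an integral argument. We then recover smoothness from the limit.

**Proposition 7.** *Let $p>1$ and $p\beta>1$, and let $\varphi$ be any positive smooth function. If a solution of (1) is complete, then (2) has a solution $K$, and $\tilde h\to h_K$ uniformly.*

*Proof.* Use the time variable $\tau=\log R$, which increases to $\infty$ by (11). Also by (11), $\tilde h\le C$. Let $K_\tau$ be the body with support function $\tilde h$, and define
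$$d\nu=\tilde h^pd\mu,\qquad q=\varphi\tilde h^{1-p}\sigma_k(r[\tilde h]),\qquad\eta=\int q^\beta d\nu,\qquad E=\int q\,d\nu=W(K_\tau).$$
Here $\nu$ is a probability measure. With $\gamma=\beta(k+1-p)$, equation (1) gives
$$\frac{d\tau}{dt}=R^\gamma\eta,\qquad\partial_\tau\tilde h=\tilde h\Big(\frac{q^\beta}\eta-1\Big). \tag{20}$$

*Monotonicity.* Put $y=q/E$, so that $\int y\,d\nu=1$. The first variation formula for $W$ gives
$$\frac{dE}{d\tau}=(k+1)\int\partial_\tau\tilde h\,dS_k(K_\tau,\cdot)=(k+1)ED,\qquad D=\frac{\int y^{1+\beta}d\nu}{\int y^\beta d\nu}-1 .$$
Let $N=\|y\|_{L^{1+\beta}(\nu)}$. Hölder's inequality gives $N\ge1$ and $\int y^\beta d\nu\le N^\beta$. Hence
$$1\le N\le1+D,\qquad (1+D)^{-1}\le\int y^\beta d\nu\le(1+D)^\beta. \tag{21}$$
In particular $D\ge0$. Since $E$ is bounded, it increases to a limit $E_\infty>0$, and $\int^\infty D\,d\tau<\infty$.

*Choice of times.* By (20),
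$$\frac d{d\tau}\int\log\tilde h\,d\mu=\frac1\eta\int q^\beta d\mu-\mu(\mathbb S^n).$$
The integral $\int\log\tilde h\,d\mu$ is bounded above. So the set of times at which $\eta^{-1}\int q^\beta d\mu\le2\mu(\mathbb S^n)$ has infinite measure. In this set choose $\tau_j\to\infty$ with $D(\tau_j)\to0$ and $K_{\tau_j}\to K$. By (21), at these times
$$\int q^\beta d\mu\le C,\qquad\int\tilde h^pq^{1+\beta}d\mu\le C. \tag{22}$$

For each $\delta>0$ and all $y\ge0$,
$$|y-1|\le\delta+C_\delta\big(y^{1+\beta}-1-(1+\beta)(y-1)\big).$$
Since $N(\tau_j)\to1$, it follows that $\int|q-E|\,d\nu\to0$ along $\tau_j$. As $\tilde h\,dS_k(K_\tau,\cdot)=q\,d\nu$, we obtain
$$h_K\,dS_k(K,\cdot)=E_\infty h_K^p\,d\mu . \tag{23}$$

*No mass on $\{h_K=0\}$.* We have $dS_k(K_\tau,\cdot)=\tilde h^{p-1}q\,d\mu$. If $\beta\ge1$, use $q\le1+q^\beta$. If $\beta<1$, apply Hölder's inequality to
$$\tilde h^{p-1}q=\tilde h^{p\beta-1}\,(q^\beta)^\beta\,(\tilde h^pq^{1+\beta})^{1-\beta}.$$
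In both cases (22) gives
$$S_k\big(K_{\tau_j},\{\tilde h(\cdot,\tau_j)<\delta\}\big)\le C\delta^{\,p\min(1,\beta)-1},$$
and the exponent is positive. For large $j$ these sets contain the open set $\{h_K<\delta/2\}$. Letting $j\to\infty$ and then $\delta\to0$ gives $S_k(K,\{h_K=0\})=0$. Together with (23), this shows that $K$ solves (2) with $c_K=E_\infty$.

*Full convergence.* Every subsequential limit $K'$ of $K_\tau$ contains the origin and satisfies $\int h_{K'}^pd\mu=1$ and $W(K')=E_\infty=W(K)$. By Lemma 5(i), $K'=K$. ∎

We now use Y. Wang's parabolic version [W, Corollary 1.2] of Savin's small perturbation theorem [Sa], in the following form.

> Let $u_*$ be a smooth solution of $u_t=\mathcal F(D^2u,Du,u,x)$ on a closed parabolic cylinder. Suppose $\mathcal F$ is nondecreasing in $D^2u$, and is smooth and uniformly elliptic on a closed $\delta$-neighbourhood of the 2-jets of $u_*$. Then there are $\epsilon,C>0$ such that every solution $u$ with $\|u-u_*\|_\infty\le\epsilon$ satisfies $\|u-u_*\|_{C^2}\le\delta$ and $\|u-u_*\|_{C^{2,1/2}}\le C$ on the cylinder of half the radius with the same top centre. The norms are the parabolic ones.

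**Proposition 8.** *In Proposition 7, the convergence is locally smooth on every open set $\Omega$ on which $h_K$ is smooth, $h_K>0$ and $r[h_K]>0$.*

*Proof.* By (21), $|E^\beta/\eta-1|\le(1+\beta)D$. Hence
$$\int_{\tau_0-1}^{\tau_0}|\eta^{-1}-E_\infty^{-\beta}|\,d\tau\to0\qquad\text{as }\tau_0\to\infty. \tag{24}$$
Let $t_0$ be the time corresponding to $\tau_0$, and let $R_0=e^{\tau_0}$. The function $u(x,s)=R_0^{-1}h(x,t_0+R_0^{-\gamma}s)$ solves the equation in (1). By (20), for $\zeta\in[-1,0]$,
$$u(\cdot,s(\zeta))=e^\zeta\,\tilde h(\cdot,\tau_0+\zeta),\qquad s(\zeta)=\int_0^\zeta\frac{e^{-\gamma z}}{\eta(\tau_0+z)}\,dz .$$

By (24), $s(\zeta)$ converges uniformly to the strictly increasing function $s_*(\zeta)=E_\infty^{-\beta}\int_0^\zeta e^{-\gamma z}dz$. By Proposition 7, $u$ therefore converges uniformly on $\mathbb S^n\times[s_*(-\frac12),0]$ to
$$u_*(x,s)=\exp\big(s_*^{-1}(s)\big)\,h_K(x).$$
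Over $\Omega$, this is a smooth positive solution of the same equation, with $r[u_*]>0$.

Extend the operator to all Hessians by replacing each $\lambda_i$ with $\max(\lambda_i,0)$. In local coordinates the extended operator satisfies the hypotheses of Wang's theorem. For large $\tau_0$, that theorem and Schauder estimates bound all derivatives of $u(\cdot,0)=\tilde h(\cdot,\tau_0)$ on compact subsets of $\Omega$, uniformly in $\tau_0$. ∎

**Proof of Theorem 1.** The solution is complete by Proposition 6. Since $p\beta>1$, Proposition 7 gives uniform convergence to $h_K$, where $K$ solves (2). By Lemma 5, $K$ is the only solution.

If $p\ge k+1$, then $K$ is the solution of [HMS] quoted in the introduction, so $h_K\in\mathcal H$. If $p<k+1$, then $K$ is the solution of Theorem 2. In both cases Proposition 8 applies on $\{h_K>0\}$.

The convergence is in $C^1(\mathbb S^n)$, because convex functions converging to a $C^1$ function have locally uniformly convergent gradients. The assertion for symmetric $\varphi$ follows from Lemma 5(iii). ∎

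**Remark 9.** Let $\beta=1$ and $p>1$.

Question 1 of [I] asks for a gradient bound for the normalized flow in the origin-symmetric setting. For any even $\varphi$ and any $h_0\in\mathcal H$, the quantity $|\nabla\log h|$ is bounded on $[0,T)$. This is clear if the solution is not complete. Otherwise it follows from Proposition 7 and Lemma 5(iii).

Question 2 of [I] concerns $\varphi\equiv1$ and $p<2$. For $1<p<2$, Propositions 6–8 give a dichotomy. Either the curvature becomes unbounded in finite time while $h$ stays bounded, or the normalized flow converges smoothly to a centred sphere. By Theorem 3(a), the first alternative occurs for every $p<2$ with $p\ne1-k$. We do not determine the limits of complete solutions for $p\le1$.

## 6. Proof of Theorem 3

### Part (a)

As in [AMZ] and [I], we perturb a weakly convex initial datum. Choose coordinates so that a given point is $x_0=e_{n+1}$ and a given unit tangent vector there is $e_1$.

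**Claim.** *For all $a_1,a_2\in\mathbb R$ there is a smooth $h_*>0$ with $r[h_*]\ge0$ and $\sigma_k(r[h_*])>0$ on $\mathbb S^n$, such that at $x_0$*
$$r[h_*]_{11}=r[G]_{11}=0,\qquad\nabla_1\log h_*=a_1,\qquad\nabla_1\log G=a_2,$$
*where $G=\sigma_k(r[h_*])^{-1/k}$.*

*Proof of the claim.* On a small cap $B_{4\delta}(x_0)$ put
$$H=\frac{x_2^2+\dots+x_n^2}{x_{n+1}+a_2x_1}+\frac{(x_1^2+\dots+x_n^2)^3}{x_{n+1}^5}.$$
Both terms are convex and $1$-homogeneous. The second has $r>0$ away from $x_0$ and vanishes to sixth order at $x_0$.

Along the circle $x_2=\dots=x_n=0$, the tensor $r$ of the first term has eigenvalue $0$ in the tangent direction. Its other $n-1$ eigenvalues equal $2/(x_{n+1}+a_2x_1)$. Since $k\le n-1$, along this circle
$$\sigma_k(r[H])^{-1/k}=c\,(x_{n+1}+a_2x_1)+O(x_1^4),\qquad c>0 .$$

To extend $H$, let $H'=A(\cos\delta-x_{n+1})$. Choose $A$ so large that $H'>H$ on $\bar B_{3\delta}\setminus B_{2\delta}$. Note that $r[H']>0$ and $H'(x_0)<H(x_0)$. Let $\omega$ be a smooth even convex function that equals $|t|$ outside a sufficiently small interval. Put
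$$H_*=\frac{H+H'}2+\omega\Big(\frac{H-H'}2\Big)\ \text{ on }B_{3\delta},\qquad H_*=H'\ \text{ elsewhere}.$$
Then $H_*$ is smooth, equals $H$ near $x_0$, and is positive away from $x_0$. Since $\omega''\ge0$ and $\omega-t\omega'\ge0$, on $B_{3\delta}$ we have
$$r[H_*]\ge\tfrac{1+\omega'}2\,r[H]+\tfrac{1-\omega'}2\,r[H'] .$$
So $r[H_*]>0$ away from $x_0$. For small $\epsilon>0$, the function $h_*=H_*+\epsilon(x_{n+1}+a_1x_1)$ has the required properties. This proves the claim.

For $z\in\mathbb R$ choose
$$a_1=\nabla_1\log\psi(x_0)+(1+k\beta)z,\qquad a_2=\nabla_1\log\psi(x_0)+\alpha z .$$
By (9) and (18), the speed $\Phi$ of $h_*$ satisfies
$$\frac{r[\Phi]_{11}}\Phi=\kappa\Big(\frac{r[\psi]_{11}}\psi-\alpha(1+k\beta)z^2\Big)\qquad\text{at }x_0 .$$
Since $p\ne1-k$, we have $\kappa\ne0$, and this expression can be made negative in every case:

* If $\kappa>0$ and $\beta(p-1)<1$, then $\alpha>0$. Take $z$ large.
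* If $\kappa>0$ and $r[\psi]$ has a negative eigenvalue, choose $x_0,e_1$ accordingly and take $z=0$.
* If $\kappa<0$, let $x_0$ be a minimum point of $\psi$ and take $z=0$.

The scalar equation in (1) is strictly parabolic at $h_*$, because $r[h_*]\ge0$ and $\sigma_k>0$. It has a smooth short-time solution depending continuously on the initial datum. The solution starting from $h_*$ has $r_{11}=0$ and $\partial_tr_{11}=r[\Phi]_{11}<0$ at $(x_0,0)$. So $r_{11}(x_0,t_1)<0$ for some small $t_1>0$.

The same inequality holds for the solution starting from $h_0=h_*+\epsilon'\in\mathcal H$, if $\epsilon'>0$ is small. This solution is bounded on $[0,t_1]$, and its smallest principal radius reaches zero at some time $T<t_1$. ∎

### Part (b)

Let $\psi=1+\delta^2-x_{n+1}$ with $0<\delta<1$, so that $r[\psi]=(1+\delta^2)g$. Let $h=h_K$ be given by Theorem 2. The constants below do not depend on $\delta$.

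Since $\psi\le3$, (11) gives $M:=\max h\le C$. Next, $(1-2x_{n+1})_+$ is the support function of a fixed convex body with interior points that contains the origin. This function is supported where $\psi\ge\frac12$, so its $L^p(\mu)$ norm is bounded. Applying Lemma 5(i) to the normalized body gives $c_K\ge c$. Since $\psi\le3\delta^2$ on $B_{2\delta}(e_{n+1})$, we obtain
$$\sigma_k(r[h])\ge c\,\delta^{-2(p+k-1)}h^{p-1}\qquad\text{on }B_{2\delta}(e_{n+1})\cap\{h>0\}. \tag{25}$$

Suppose $h(x_0)>0$ for some $x_0\in B_\delta(e_{n+1})$. Put
$$v=M\Big(\frac{1-\langle x,x_0\rangle}{1-\cos\delta}\Big)^{k/(k+1-p)} .$$
The exponent exceeds $1$, so $v\in C^2$. Differentiating gives $\nabla^2v\le C\delta^{-2}v^{(p-1)/k}g$.

We have $v(x_0)=0$, and $v\ge M$ outside $B_\delta(x_0)$. So $h-v$ has a positive maximum at a point of $B_\delta(x_0)$. There $h>v\ge0$, so $h$ is smooth near this point, and
$$0<r[h]\le\nabla^2v+hg\le C\delta^{-2}h^{(p-1)/k}g .$$
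Thus $\sigma_k(r[h])\le C\delta^{-2k}h^{p-1}$ at this point. Since $p>1$, this contradicts (25) for small $\delta$. Hence $h\equiv0$ on $B_\delta(e_{n+1})$. ∎
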